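\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Dh}{{\mathcal D}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\Qh}{{\mathcal Q}}
\newcommand{\Uh}{{\mathcal U}}
\newcommand{\Zh}{{\mathcal Z}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ep}{\varepsilon}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\bn}{\par\medskip\noindent\refstepcounter{para}\thepara\ }
\newenvironment{stmt}[1]{{\sc #1:}\ \itshape}{\par}
\newenvironment{nproof}{\par\smallskip\noindent{\sc Proof:}}{\hfill$\square$\par}

\title[Extensions of $\Dh$-stable $C^*$-algebras]{Extensions of $\Dh$-stable $C^*$-algebras:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Dh$ be a $\mathrm{K}_1$-injective strongly self-absorbing $C^*$-algebra, and call a separable $C^*$-algebra $A$ $\Dh$-stable if $A\cong A\otimes\Dh$. We give a short proof, starting from the definitions, of the theorem of Toms and Winter that an extension of $\Dh$-stable algebras is $\Dh$-stable. Each unitary needed for an Elliott intertwining is obtained as a product of two, one lifted from the quotient and one supplied by the ideal. The Toms--Winter characterisation of $\Dh$-stability and the other permanence properties are recovered on the way.
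\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Much of Elliott's classification program concerns $C^*$-algebras which tensorially absorb one of the Cuntz algebras $\Oh_2$ and $\Oh_\infty$, a UHF algebra of infinite type, or the Jiang--Su algebra $\Zh$. In \cite{TW}, Toms and Winter treated these cases together by introducing strongly self-absorbing $C^*$-algebras $\Dh$. For $\mathrm{K}_1$-injective $\Dh$ they characterised the separable $\Dh$-stable algebras and established the permanence properties of this class. The principal result, and by far the hardest, is \cite{TW}, Theorem 4.3: in a short exact sequence $0\to J\to E\to A\to 0$ of separable $C^*$-algebras, $E$ is $\Dh$-stable as soon as $J$ and $A$ are. Our purpose is to give a simpler proof of this theorem.

The earlier proofs known to us take two approximately central copies of $\Dh$, one coming from $J$ and one from $A$, and merge them into a single copy. Toms and Winter lift the second copy by the Choi--Effros theorem, arrange that the two commute, interpolate between them along a path of unitaries, and verify that the resulting completely positive map is multiplicative. Kirchberg (\cite{K}) organises this inside the central sequence algebra of $E$, where the two copies give a $*$-homomorphism defined on the join
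\[
\{f\in C([0,1],\Dh\otimes\Dh)\mid f(0)\in\Dh\otimes\be,\ f(1)\in\be\otimes\Dh\}.
\]
A further argument then leads from the join back to $\Dh$. Szab\'o's equivariant treatment (\cite{Sz}) saves some of the computations by first proving a version of the asymptotic uniqueness theorem of Dadarlat and Winter (\cite{DW}). All these proofs finish with an absorption criterion, which converts the copy of $\Dh$ into unitaries that almost commute with $E\otimes\be$ and almost move $E\otimes\Dh$ into $E\otimes\be$.

We construct those unitaries directly, by descending the chain
\[
E\otimes\Dh\ \supset\ E\otimes\be+J\otimes\Dh\ \supset\ E\otimes\be
\]
one step at a time. A unitary $u$ lifted from the quotient makes the first step, a unitary $v$ coming from the ideal makes the second, and $uv$ makes both. Since $v$ is chosen after $u$, the two copies of $\Dh$ never have to be compared, and the merging step disappears. With it go the completely positive liftings, the join, the uniqueness theorem and the reindexing of sequences. We also have no need for the approximately inner flip or for the isomorphism $\Dh\cong\Dh^{\otimes\infty}$. Apart from elementary $C^*$-algebra theory, the only result we quote is the existence of quasicentral approximate units.

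Section 1 contains what we need to know about $\Dh$. In Section 2 we characterise $\Dh$-stability by products of exponentials; this includes a proof of \cite{TW}, Theorem 2.3. Section 3 records the easy permanence properties and is not used afterwards. The extension theorem is proved in Section 4.

Several ingredients are taken from earlier work, although we include their proofs. Lemma \ref{intertwining} is Elliott's one-sided intertwining in the form of \cite{R}, Proposition 2.3.5, and the argument for nuclearity in \ref{basic} goes back to Effros and Rosenberg (\cite{ER}). Proposition \ref{basic}(ii) is a weak form of the fact that the half flip is approximately implemented by $\mathrm{K}_1$-trivial unitaries, or by commutators (\cite{TW}, Proposition 1.13; \cite{K}; \cite{Sz}). The map $\varrho$ in Section 2 comes from the proof of \cite{TW}, Theorem 2.3. Liftability of unitaries homotopic to $\be$ has been used before to prove absorption criteria; see \cite{K}, \cite{N} and \cite{PTV}, Section 2. The treatment of a single exponent in Lemma \ref{lifting} is the usual way of lifting central sequences (\cite{K}; \cite{TW}, Lemma 4.2). What we believe to be new is the use of condition \ref{characterisation}(iii), which serves for the ideal and the quotient alike, and the two-step argument in \ref{extensions}.

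\section{Consequences of strong self-absorption}

In this section we fix notation and read off three properties of $\Dh$ from its definition.

\bn\label{notation}
{\sc Notation:} Ideals are closed and two-sided, $\otimes$ is the minimal tensor product, and $B^+$ is $B$ with a unit adjoined. We write $\Qh(B)=\prod_{\N}B/\bigoplus_{\N}B$ and regard $B$ as the subalgebra of constant sequences. The class of $(b_n)$ has norm $\limsup\|b_n\|$.

Every ideal $J$ of a $C^*$-algebra $E$ has a \emph{quasicentral} approximate unit, that is, an approximate unit $(e_\lambda)$ of positive contractions such that $\|[e_\lambda,a]\|\to0$ for all $a\in E$ (\cite{Ar}; \cite{Ped}, Theorem 3.12.14).

\bn\label{definition}
Throughout, $\Dh$ is strongly self-absorbing. Thus $\Dh\ncong\C$ is separable and unital, and there are an isomorphism $\varphi:\Dh\to\Dh\otimes\Dh$ and unitaries $v_n\in\Dh\otimes\Dh$ with $v_n^*\varphi(d)v_n\to d\otimes\be$ for all $d\in\Dh$. We use this in the form
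\begin{equation}\label{ssa}
v_n^*\,y\,v_n\longrightarrow\varphi^{-1}(y)\otimes\be\qquad\forall\,y\in\Dh\otimes\Dh .
\end{equation}
As in \cite{TW}, Theorems 2.3 and 4.3, we assume $\Dh$ to be $\mathrm{K}_1$-injective. This means that every unitary of $\Dh$ with trivial $\mathrm{K}_1$-class is homotopic to $\be$ or, equivalently, is a finite product of exponentials $\exp(ik)$ with $k=k^*$.

\bn\label{basic}
\begin{stmt}{Proposition}
The algebra $\Dh$ has the following properties.
\begin{itemize}
\item[(i)] There are $*$-homomorphisms $\theta_n:\Dh\otimes\Dh\to\Dh$ with $\theta_n(d\otimes\be)\to d$ for all $d\in\Dh$.
\item[(ii)] There are unitaries $w_n\in\Dh\otimes\Dh$, each a finite product of exponentials, with $\dist(w_n^*yw_n,\Dh\otimes\be)\to0$ for all $y\in\Dh\otimes\Dh$.
\item[(iii)] $\Dh$ is nuclear.
\end{itemize}
\end{stmt}

\begin{nproof}
(i) Take $\theta_n(y):=\varphi^{-1}(v_nyv_n^*)$.

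(ii) Put $z_n:=\varphi^{-1}(v_n)\otimes\be$ and $w_n:=v_nz_n^*$. By (\ref{ssa}), $z_n=\lim_m v_m^*v_nv_m$, so $z_n$ and $v_n$ have the same $\mathrm{K}_1$-class. As $\Dh\otimes\Dh\cong\Dh$ is $\mathrm{K}_1$-injective, $w_n$ is a product of exponentials. Conjugation by $z_n$ preserves $\Dh\otimes\be$, whence
\[
\dist(w_n^*yw_n,\Dh\otimes\be)=\dist(v_n^*yv_n,\Dh\otimes\be)\longrightarrow0 .
\]

(iii) Let $B$ be a $C^*$-algebra, which we may take to be unital, and let $x=\sum_j d_j\otimes b_j$ lie in the algebraic tensor product of $\Dh$ and $B$. Put $\psi(d):=\varphi^{-1}(\be\otimes d)$. In $\Dh\otimes(\Dh\otimes_{\max}B)$ we have, by (\ref{ssa}),
\[
(v_n\otimes\be)^*(\be\otimes x)(v_n\otimes\be)\longrightarrow\sum_j\psi(d_j)\otimes\be\otimes b_j .
\]
Taking norms gives $\|x\|_{\max}=\|(\psi\otimes\id_B)(x)\|_{\min}\le\|x\|_{\min}$.
\end{nproof}

\section{Intertwining with exponentials}

Below we express $\Dh$-stability in terms of unitaries. The condition we are after has two features, one for each end of an extension. The exponents of the unitaries are almost central, which will allow us to lift them from a quotient. Moreover, they are almost central in any algebra that contains the given one as an ideal.

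\bn\label{exponentials}
{\sc Notation:} Let $J$ be an ideal of $E$, let $F\subset E$ be finite and let $\ep>0$. We denote by $\Uh(J;F,\ep)$ the set of all finite products
\[
u=\exp(ih_1)\cdots\exp(ih_m)\in(J\otimes\Dh)^+\subset(E\otimes\Dh)^+
\]
in which the $h_j\in J\otimes\Dh$ are self-adjoint and
\[
\sum_{j=1}^m\|[h_j,a\otimes\be]\|<\ep\qquad\forall\,a\in F .
\]
For self-adjoint $h$ one has $\|[\exp(ih),x]\|\le\|[h,x]\|$, as is seen by differentiating $t\mapsto\exp(ith)\,x\exp(-ith)$. Hence
\begin{equation}\label{commutator}
\|[u,a\otimes\be]\|<\ep\qquad\forall\,u\in\Uh(J;F,\ep),\ a\in F .
\end{equation}

\bn\label{characterisation}
\begin{stmt}{Theorem}
For a separable $C^*$-algebra $J$ the following are equivalent.
\begin{itemize}
\item[(i)] $J$ is $\Dh$-stable.
\item[(ii)] There is a $*$-homomorphism $\sigma:J\otimes\Dh\to\Qh(J)$ with $\sigma(b\otimes\be)=b$ for all $b\in J$.
\item[(iii)] Whenever $J$ is an ideal of a $C^*$-algebra $E$, the sets $F\subset E$ and $G\subset J\otimes\Dh$ are finite and $\ep>0$, there is $u\in\Uh(J;F,\ep)$ with
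\[
\dist(u^*xu,J\otimes\be)<\ep\qquad\forall\,x\in G .
\]
\item[(iv)] Whenever $F\subset J$ and $G\subset J\otimes\Dh$ are finite and $\ep>0$, there is a unitary $u\in(J\otimes\Dh)^+$ with
\[
\|[u,a\otimes\be]\|<\ep\quad\mbox{and}\quad\dist(u^*xu,J\otimes\be)<\ep\qquad\forall\,a\in F,\ x\in G .
\]
\end{itemize}
If they hold, $\id_J\otimes\be$ is approximately unitarily equivalent to an isomorphism $J\to J\otimes\Dh$.
\end{stmt}

\bn\label{intertwining}
We first recall the standard intertwining argument, which gives (iv) $\Rightarrow$ (i).

\smallskip\noindent
\begin{stmt}{Lemma}
Let $C\subset B$ be separable $C^*$-algebras. Suppose that for all finite $F\subset C$, $G\subset B$ and all $\ep>0$ there is a unitary $u\in B^+$ with $\|[u,a]\|<\ep$ for $a\in F$ and $\dist(u^*xu,C)<\ep$ for $x\in G$. Then there are unitaries $t_n\in B^+$ such that $\alpha(a):=\lim_n t_nat_n^*$ defines an isomorphism $\alpha:C\to B$.
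\end{stmt}

\begin{nproof}
Fix dense sequences $(a_j)$ in $C$ and $(x_j)$ in $B$. Inductively choose unitaries $u_n\in B^+$ and elements $c_{n,1},\ldots,c_{n,n}\in C$ such that, with $t_n:=u_1\cdots u_n$,
\[
\|t_n^*x_jt_n-c_{n,j}\|<2^{-n}\qquad\forall\,j\le n,
\]
and such that $u_n$ commutes up to $2^{-n}$ with $a_1,\ldots,a_n$ and with all $c_{l,j}$ for $l<n$. Then $(t_na_jt_n^*)_n$ is Cauchy for every $j$, so $\alpha$ is a well-defined isometric $*$-homomorphism. For $j\le n$ we have $\|\alpha(c_{n,j})-x_j\|\le\sum_{l>n}2^{-l}+2^{-n}=2^{1-n}$, so $\alpha$ is onto.
\end{nproof}

\begin{nproof} (of Theorem \ref{characterisation})
For (iii) $\Rightarrow$ (iv), take $E=J$ and use (\ref{commutator}). Lemma \ref{intertwining}, applied to $J\otimes\be\subset J\otimes\Dh$, gives (iv) $\Rightarrow$ (i) and the last assertion. For (i) $\Rightarrow$ (ii), write $J=J_0\otimes\Dh$ and let $\sigma$ be induced by the maps $\id_{J_0}\otimes\theta_n:J\otimes\Dh\to J$, with $\theta_n$ as in \ref{basic}(i).

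It remains to show (ii) $\Rightarrow$ (iii). Let $E$, $F$, $G$ and $\ep$ be given, and let $(e_\lambda)$ be an approximate unit of $J$ which is quasicentral in $E$. We first solve the problem in $J\otimes\Dh\otimes\Dh$, and then use $\sigma$ to remove the middle factor. Let $\iota:J\otimes\Dh\to J\otimes\Dh\otimes\Dh$ be given by $\iota(b\otimes d)=b\otimes\be\otimes d$.

By \ref{basic}(ii),
\[
\dist\big((\be\otimes w_n)^*z(\be\otimes w_n),\,J\otimes\Dh\otimes\be\big)\longrightarrow0
\]
for elementary tensors $z$, hence for all $z\in J\otimes\Dh\otimes\Dh$. Fix $w=w_n$ such that this distance is less than $\ep$ for $z\in\iota(G)$, and write $w=\exp(ik_1)\cdots\exp(ik_m)$ with self-adjoint $k_j\in\Dh\otimes\Dh$. The bounded net $(e_\lambda\otimes k_j)_\lambda$ tends strictly to the multiplier $\be\otimes k_j$ of $J\otimes\Dh\otimes\Dh$. By the exponential series, the unitaries
\[
s_\lambda:=\exp(ie_\lambda\otimes k_1)\cdots\exp(ie_\lambda\otimes k_m)
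\]
tend strictly to $\be\otimes w$. We may therefore fix $\lambda$ such that, for $a\in F$ and $x\in G$,
\begin{equation}\label{upstairs}
\sum_j\|[e_\lambda,a]\otimes k_j\|<\ep\quad\mbox{and}\quad
\dist(s_\lambda^*\iota(x)s_\lambda,\,J\otimes\Dh\otimes\be)<\ep .
\end{equation}

Identify $\Qh(J)$ with $\Qh(J\otimes\be)\subset\Qh(E^+\otimes\Dh)$, which commutes with $\be\otimes\Dh$. Since $\Dh$ is nuclear, $\varrho(y\otimes d):=\sigma(y)(\be\otimes d)$ defines a $*$-homomorphism
\[
\varrho:(J\otimes\Dh)\otimes\Dh\to\Qh(J\otimes\Dh).
\]
It satisfies
\begin{itemize}
\item[a)] $\varrho(\iota(x))=x$ for $x\in J\otimes\Dh$,
\item[b)] $\varrho(J\otimes\Dh\otimes\be)\subset\Qh(J\otimes\be)$,
\item[c)] $[\varrho(z),a\otimes\be]=\varrho([z,a\otimes\be\otimes\be])$ for $z\in J\otimes\Dh\otimes\Dh$ and $a\in E$.
\end{itemize}
The first two are immediate. For c), note that if $b\in J$, then by a)
\[
\varrho(z(b\otimes\be\otimes\be))\,(a\otimes\be)=\varrho(z)(ba\otimes\be)=\varrho(z(ba\otimes\be\otimes\be)).
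\]
Letting $b$ run through an approximate unit gives $\varrho(z)(a\otimes\be)=\varrho(z(a\otimes\be\otimes\be))$, and taking adjoints gives the same identity for multiplication from the left.

Put $H_j:=\varrho(e_\lambda\otimes k_j)$ and $U:=\exp(iH_1)\cdots\exp(iH_m)$. Applying $\varrho$ to (\ref{upstairs}), we obtain from a), b) and c) that
\[
\sum_j\|[H_j,a\otimes\be]\|<\ep\quad\mbox{and}\quad\dist(U^*xU,\Qh(J\otimes\be))<\ep
\]
for $a\in F$ and $x\in G$. Represent each $H_j$ by a bounded sequence $(h_{j,l})_{l}$ of self-adjoint elements of $J\otimes\Dh$. The inequalities are strict and finite in number, so $u:=\exp(ih_{1,l})\cdots\exp(ih_{m,l})$ satisfies (iii) for all large $l$.
\end{nproof}

\section{Hereditary subalgebras, quotients and limits}

Before turning to extensions, we note that Theorem \ref{characterisation} also yields the permanence properties of \cite{TW}, Section 3.

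\bn\label{permanence}
\begin{stmt}{Corollary}
Among separable $C^*$-algebras, $\Dh$-stability passes to hereditary subalgebras, to quotients and to limits of inductive sequences.
\end{stmt}

\begin{nproof}
For a hereditary subalgebra $B\subset A$ we argue as in \cite{TW}. If $\sigma$ is as in \ref{characterisation}(ii) for $A$, then $\sigma(b^3\otimes d)=b\,\sigma(b\otimes d)\,b\in\Qh(B)$ for positive $b\in B$ and $d\in\Dh$. So $\sigma$ restricts to a map as in \ref{characterisation}(ii) for $B$.

Condition \ref{characterisation}(iv) passes to quotients: lift $F$ and $G$, and take the image of $u$. An inductive limit of $\Dh$-stable algebras is therefore the closure of an increasing union of $\Dh$-stable subalgebras $A_n$. It suffices to check \ref{characterisation}(iv) for $F\subset A_n$ and $G\subset A_n\otimes\Dh$, where it holds because $A_n$ is $\Dh$-stable.
\end{nproof}

\section{The extension theorem}

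We now apply condition \ref{characterisation}(iii) twice, first to the quotient and then to the ideal. Let
\[
0\to J\to E\stackrel{q}{\to}A\to0
\]
be a short exact sequence of separable $C^*$-algebras. We write $\pi$ for the surjection $q\otimes\id_\Dh:E\otimes\Dh\to A\otimes\Dh$, and also for its unitisation. Since $\Dh$ is nuclear and maximal tensor products preserve exact sequences, $\ker\pi=J\otimes\Dh$.

\bn\label{lifting}
\begin{stmt}{Lemma}
Let $F\subset E$ be finite and $\ep>0$. Every element of $\Uh(A;q(F),\ep)$ has the form $\pi(u)$ with $u\in\Uh(E;F,\ep)$.
\end{stmt}

\begin{nproof}
Let $(e_\lambda)$ be an approximate unit of $J$ which is quasicentral in $E$, and put $f_\lambda:=(\be-e_\lambda)\otimes\be$. As $(e_\lambda\otimes\be)$ is an approximate unit of $\ker\pi$, we have $\|f_\lambda yf_\lambda\|\to\|\pi(y)\|$ for all $y\in E\otimes\Dh$. Given a self-adjoint $h\in A\otimes\Dh$, choose a self-adjoint lift $k\in E\otimes\Dh$. Each $f_\lambda kf_\lambda$ is again a self-adjoint lift, and by quasicentrality
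\[
\lim_\lambda\|[f_\lambda kf_\lambda,a\otimes\be]\|
=\lim_\lambda\|f_\lambda[k,a\otimes\be]f_\lambda\|
=\|[h,q(a)\otimes\be]\|\qquad\forall\,a\in E .
\]
Lift each of the finitely many exponents in this way, with $\lambda$ large enough to preserve the strict inequalities of \ref{exponentials}.
\end{nproof}

\bn\label{extensions}
\begin{stmt}{Theorem}
{\rm (Toms--Winter)} Let $\Dh$ be a $\mathrm{K}_1$-injective strongly self-absorbing $C^*$-algebra. If a separable $C^*$-algebra $E$ has an ideal $J$ such that $J$ and $A=E/J$ are $\Dh$-stable, then $E$ is $\Dh$-stable.
\end{stmt}

\begin{nproof}
We verify \ref{characterisation}(iv) for $E$. Let $F\subset E$ and $G\subset E\otimes\Dh$ be finite and let $\ep>0$.

Apply \ref{characterisation}(iii) to $A$, as an ideal of itself, with the sets $q(F)$ and $\pi(G)$, and lift the resulting unitary by Lemma \ref{lifting}. This gives $u\in\Uh(E;F,\ep)$ with $\dist(\pi(u^*xu),A\otimes\be)<\ep$ for $x\in G$. Since $q$ is onto and $\ker\pi=J\otimes\Dh$, there are $a_x\in E$ and $y_x\in J\otimes\Dh$ such that
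\[
\|u^*xu-a_x\otimes\be-y_x\|<\ep\qquad\forall\,x\in G .
\]

Next apply \ref{characterisation}(iii) to the ideal $J$ of $E$, with the sets $F':=F\cup\{a_x\mid x\in G\}$ and $\{y_x\mid x\in G\}$. This gives $v\in\Uh(J;F',\ep)$ with $\dist(v^*y_xv,J\otimes\be)<\ep$ for $x\in G$.

By (\ref{commutator}), the unitary $uv\in(E\otimes\Dh)^+$ satisfies $\|[uv,a\otimes\be]\|<2\ep$ for $a\in F$. For $x\in G$ we have, again using (\ref{commutator}),
\begin{align*}
\dist((uv)^*x(uv),E\otimes\be)
&\le\ep+\|v^*(a_x\otimes\be)v-a_x\otimes\be\|+\dist(v^*y_xv,J\otimes\be)\\
&<3\ep .
\end{align*}
As $\ep$ was arbitrary, $E$ satisfies \ref{characterisation}(iv) and is $\Dh$-stable.
\end{nproof}

\bn
{\sc Remark:} The hypothesis of $\mathrm{K}_1$-injectivity was used only in \ref{basic}(ii). There $w_n=\lim_m v_nv_m^*v_n^*v_m$, so it is enough that commutators of unitaries in $\Dh$ be homotopic to $\be$; this is the form the hypothesis takes in \cite{K} and \cite{Sz}. Winter has shown that every strongly self-absorbing $C^*$-algebra is $\Zh$-stable, and hence $\mathrm{K}_1$-injective (\cite{W}, Theorem 3.1 and Remark 3.3). We have not used that result; with it, Theorems \ref{characterisation} and \ref{extensions} hold for every strongly self-absorbing $\Dh$.

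\end{document}
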